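\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theoremA}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ess}{\sigma_{\rm ess}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Embedded and degenerate levels of atoms]{On the Absence of Embedded and Accidentally Degenerate Levels in Atoms with a Generic Nucleus}
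\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-relativistic atoms and ions with any number of electrons and a spherical nucleus of given charge and radius. For a generic distribution of the nuclear charge, we show that every eigenvalue which is not a threshold is isolated in its symmetry sector, and that its eigenspace is irreducible under the symmetry group.
\end{abstract}
\maketitle

\section{Introduction and Main Result}\label{sec:1}

An atomic state above the ionization energy is expected to autoionize unless a symmetry forbids it. Building on \cite{AC,BC}, Simon \cite{Si73} justified the golden rule for this process, with the Auger states of helium as the main example (see also \cite[Section XII.6]{RS}). That theory does not decide whether the widths are different from zero. Agmon, Herbst and Skibsted \cite{AHS} proved that generic $N$-body operators have no embedded eigenvalues away from thresholds. Their perturbations, however, may depend on all particle coordinates and need not have any symmetry.

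A second expectation is that each atomic level carries an irreducible representation of the symmetry group \cite{Wi}. Results of this type are known for generic operators without symmetry \cite{Al,Uh} and for certain finite groups \cite{Ze}.

We prove both statements for generic atoms. The Coulomb repulsion, the total nuclear charge and all symmetries are kept fixed. We vary only the radial distribution of charge inside an arbitrarily small nucleus, and we need no small parameter. We do not settle the case of a point nucleus. As in \cite{AHS}, we also do not exclude embedded eigenvalues which lie exactly at a threshold.

Fix $N\ge 2$, $Z>0$ and $r_0>0$, and write $B_r$ for the open ball of radius $r$ about the origin of $\R^3$. Let $\cN$ be the set of continuous radial functions $\varrho\ge0$ on $\overline{B_{r_0}}$ with $\int\varrho=Z$. It is a complete metric space in the supremum norm. For $\varrho\in\cN$ we set $v:=-\varrho*|x|^{-1}$. By Newton's theorem $|v(x)|\le Z/|x|$, with equality for $|x|\ge r_0$. The Hamiltonian on $L^2(\R^{3N})$ is
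$$H:=-\Delta+U,\qquad U(x):=\sum_{j=1}^Nv(x_j)+\sum_{i<j}\frac1{|x_i-x_j|}.$$
Its set of thresholds $\cT$ consists of $0$ and of the eigenvalues of the corresponding operators with $1,\dots,N-1$ electrons. This set is closed and countable.

The operator $H$ commutes with the group $G:=O(3)\times S_N$. For a finite dimensional real orthogonal representation $V$ of $G$ let
$$\cH_V:=\{u\in L^2(\R^{3N};V\otimes\mathbb C):\ u(\gamma x)=\gamma u(x)\text{ for all }\gamma\in G\},$$
and let $H_V$ be the operator $H$ acting componentwise on $\cH_V$. All real irreducible representations of $G$ are absolutely irreducible, and $H$ is unitarily equivalent to the direct sum of the operators $H_V\otimes 1_V$ over these representations. Choosing an irreducible $V$ amounts to fixing the total angular momentum $L$, the parity and the permutation symmetry. For electrons, the last of these labels is the total spin.

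The following theorem is proven in Section \ref{sec:2}.

\begin{theorem}\label{Thm}
There is a dense $G_\delta$ subset of $\cN$ such that for all $\varrho$ in this subset and all irreducible $V$ the following holds.
\begin{itemize}
\item[a)] $H_V$ has no eigenvalues in $\ess(H_V)\setminus\cT$.
\item[b)] Every discrete eigenvalue of $H_V$ is simple. It is not a discrete eigenvalue of $H_{V'}$ for any irreducible $V'$ inequivalent to $V$.
\end{itemize}
\end{theorem}

\begin{cor}
Let $\varrho$ be as in Theorem \ref{Thm} and let $E\notin\cT$ be an eigenvalue of $H$. Then $G$ acts irreducibly on $\ker(H-E)$. If $N=2$ and $E$ lies above the ionization threshold, then this eigenspace has parity $(-1)^{L+1}$.
\end{cor}

The first claim is immediate. For the second, place one electron in the ground state of the ion and the other in a distant wave packet of angular momentum $L$. After symmetrization or antisymmetrization this gives Weyl sequences of parity $(-1)^L$ at all energies above the ionization threshold.

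\begin{rem}
The theorem includes neutral atoms and negative ions. The restriction to a sector in part a) is necessary: levels of unnatural parity can lie in the continuum of other sectors, see \cite[Section XII.6]{RS}.
\end{rem}

\begin{rem}
First order perturbation theory only tells us that one spherically averaged transition density vanishes inside the nucleus. We obtain more by continuing analytically to large perturbations, which turn a small ball into a cavity that at most one electron enters. The potential in the cavity then serves as a control parameter. The repulsion between the trapped electron and the others makes the resulting family of identities rich enough to yield a contradiction.
\end{rem}

\section{Proof of the Main Result}\label{sec:2}

We first introduce the operators used in the proof. The lemmas quoted along the way are stated and proven in Section \ref{sec:3}.

We use exterior scaling \cite{Si79}. The vector field $\xi(x):=(|x|-r_0)_+\,x/|x|$ on $\R^3$ is Lipschitz, and its flow is $\Phi_\theta(x)=x+(e^\theta-1)\xi(x)$. Acting with this flow on every electron, we obtain a unitary group
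$$\cU(\theta)u:=J_\theta^{1/2}\,u\circ\Phi_\theta=e^{i\theta A}u,$$
where $J_\theta$ is the Jacobian. For a bounded operator $S$ we set $S(\theta):=\cU(\theta)S\,\cU(\theta)^{-1}$. The function $F(x):=\sum_j|\xi(x_j)|$ satisfies $F\circ\Phi_\theta=e^\theta F$. We write $L^2_\alpha:=e^{-\alpha F}L^2$ and $H^1_\alpha:=e^{-\alpha F}H^1$. The bracket $\langle\cdot,\cdot\rangle$ always denotes the unweighted pairing.

Let $0<\delta<r_0/4$. By a \emph{weight} we mean a non-decreasing function $p:[0,\infty)\to[0,1]$ which equals one on $[2\delta,\infty)$ and which is either bounded away from zero or equal to $p_0:=1_{(\delta,\infty)}$. A weight is \emph{smooth} if it is positive, $C^\infty$, and constant near zero. Set $\bp(x):=\prod_jp(|x_j|)$. For real radial $W\in C_c^\infty(B_\delta)$ with $|W|\le1$, let $H_{p,W}$ be the operator in $L^2(\bp\,dx)$ with the form
$$\fh_{p,W}(u,w):=\int\bp\,\Big(\nabla\bar u\cdot\nabla w+\Big(U+\sum_jW(x_j)\Big)\bar u\cdot w\Big)$$
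on the equivariant functions in $H^1(\{\bp>0\})$. With the constant $c$ of Lemma \ref{Lm:Weights} we define on $\cH_V$
$$R:=(H_V+c)^{-1},\qquad R_{p,W}:=\bp^{1/2}(H_{p,W}+c)^{-1}\bp^{-1/2},$$
where $R_{p,W}$ is zero on functions supported in $\{\bp=0\}$. For a smooth weight,
\begin{equation}\label{Eq:GS}
R_{p,W}=\Big(H_V+\sum_j\big(W+p^{-1/2}\Delta p^{1/2}\big)(x_j)+c\Big)^{-1}.
\end{equation}
For $p=p_0$ the operator $H_{p,W}$ does not depend on $W$. It is the Neumann realization $H^\delta$ of $-\Delta+U$ on $\Omega^N$, where $\Omega:=\{x\in\R^3:|x|>\delta\}$.

Let $E>-c$ and $\mu:=(E+c)^{-1}$. We call the pair $(\varrho,E)$ \emph{regular} for $V$ if
\begin{equation}\label{Eq:M}
R'(0)\ge\kappa-C(R-\mu)^2-B\qquad\text{on }\cH_V
\end{equation}
for some $0<\kappa\le 1$, some $C>0$ and some compact $B\ge0$. Here $R'(0)$ is the derivative of $R(\theta)$. A regular pair is \emph{persistent} if $\varrho>0$, if $m:=\dim\ker(H_V-E)\ge1$, and if for every neighborhood $I$ of $E$ all densities close to $\varrho$ have an eigenvalue of multiplicity at least $m$ in $I$.

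\begin{proof}[Proof of Theorem \ref{Thm}]
Let $V$ be irreducible or the sum of two inequivalent irreducible representations. There are countably many such $V$.

\emph{Reduction to persistent pairs:} By Lemma \ref{Lm:Weights} the regular pairs form an open subset of $\cN\times\R$. Let $\mathcal O$ belong to a countable base of $\cN$, let $I$ be a compact interval with rational endpoints such that $\mathcal O\times I$ consists of regular pairs, and let $m\ge1$. By Lemma \ref{Lm:Deform} a) and b), the set of $\varrho\in\mathcal O$ for which $H_V$ has an eigenvalue of multiplicity at least $m$ in $I$ is closed in $\mathcal O$. Its boundary in $\mathcal O$ is therefore nowhere dense.

We remove these countably many boundaries and the nowhere dense set of densities with a zero. The remaining set contains a dense $G_\delta$ set, and for $\varrho$ in it every eigenvalue which forms a regular pair with $\varrho$ forms a persistent one. In view of Lemma \ref{Lm:Regular}, it suffices to prove the following claim:
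\begin{quote}
If $(\varrho,E)$ is persistent and every irreducible summand of $V$ contributes to $\ker(H_V-E)$, then $m=1$ and $E\notin\ess(H_V)$.
\end{quote}

\emph{Continuation to large perturbations:} Fix such a pair. Take $\epsilon_0,\beta,a$ and the disc $D$ from Lemmas \ref{Lm:Deform} and \ref{Lm:Decay}. Then choose $\delta$ small. By Lemma \ref{Lm:Weights} b), these two lemmas apply to all operators $R_{p,W}$.

Let $p$ be a smooth weight and set $S_s:=R_{p^s,sW}$ for $0\le s\le1$. By \eqref{Eq:GS}, this is the resolvent obtained by adding to $v$ the potential
$$W_s:=sW+p^{-s/2}\Delta p^{s/2}\in C_c^\infty(B_{r_0}).$$
This potential is a polynomial in $s$ and is not affected by the scaling. Hence $S_s(i\epsilon_0)$ and its Riesz projection $P_s$ for $D$, which has rank $m$, are real analytic in $s$.

For small $s$, the potential $v+W_s$ is generated by the density $\varrho+\Delta W_s/4\pi\in\cN$. Persistence and Lemma \ref{Lm:Deform} b) then give
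$$S_s(i\epsilon_0)P_s=\lambda_sP_s,\qquad \lambda_s:=m^{-1}\tr S_s(i\epsilon_0)P_s\in\R.$$
By analyticity this remains true at $s=1$. Using Lemma \ref{Lm:Deform} b) once more, we find:
\begin{equation}\label{Eq:Pers}
\text{for all smooth $p$ and all $W$, $R_{p,W}$ has an eigenvalue of multiplicity $m$ in $D$.}
\end{equation}

\emph{The exterior problem:} By \eqref{Eq:Pers} and Lemma \ref{Lm:Cavity}, $H^\delta$ has an eigenvalue $E_0$ of multiplicity $m$, with $(E_0+c)^{-1}\in D$ and with eigenfunctions in $H^1_a$. The Riesz projections respect the decomposition of $V$ and are close to each other. Thus we can choose a real eigenfunction $\psi$ with a non-zero component in every summand of $V$. The span of its values is $G$-invariant and hence equal to $V$.

Suppose that the claim is false. Then there is a real equivariant weak solution $\Psi\in H^1_{-a}(\Omega^N)$ of the Neumann problem at energy $E_0$ with
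$$\Psi\ne0,\qquad\langle\Psi,\psi\rangle=0.$$
Indeed, if $m\ge2$ we take another eigenfunction. If $E\in\ess(H_V)$ we take the real or imaginary part of the function given by Lemma \ref{Lm:Decay} b).

Let $f(\omega,y):=\psi(\delta\omega,y)$ and $g(\omega,y):=\Psi(\delta\omega,y)$ be the traces on $|x_1|=\delta$. They are functions on $X:=S^2\times\Omega^{N-1}$. Consider the connected open set
$$X_0:=\{(\omega,y)\in X:\ |y_j|>r_0\text{ for all }j,\ y_i\ne y_j\text{ for }i\ne j\}.$$
Lemmas \ref{Lm:Cavity}, \ref{Lm:Traps} and \ref{Lm:Double} show that
\begin{equation}\label{Eq:Key}
g(x)\cdot f(x')+g(x')\cdot f(x)=0\qquad\text{for almost all }x,x'\in X_0.
\end{equation}

\emph{Conclusion:} A scalar weak solution of the Neumann problem whose trace vanishes on $X_0$ can be continued by zero across this part of the boundary. By Theorem \ref{ThmA:UCP} it vanishes identically. Applying this to the components of $\psi$, we see that the values of $f$ on $X_0$ span $V$.

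Choose $\varphi_i\in C_c^\infty(X_0)$ such that the vectors $\int\varphi_if$ form a basis of $V$. Integrating \eqref{Eq:Key} against $\varphi_i(x')$ gives $g=Jf$ on $X_0$ for a linear map $J$ of $V$. By \eqref{Eq:Key}, $J$ is antisymmetric. Unique continuation yields $\Psi=J\psi$, so that $J$ commutes with $G$. By Schur's lemma $J$ is a real scalar on each summand of $V$. Hence $J=0$ and $\Psi=0$, a contradiction.
\end{proof}

\section{Technical Lemmas}\label{sec:3}

The first four lemmas provide the perturbation theory. We use standard facts on sectorial forms, holomorphic families and semigroups from \cite{Ka}. The other results which we import are stated in Appendix A.

\begin{lemma}\label{Lm:Weights}
There are constants $c,\theta_0>0$, independent of $\varrho,\delta,p,W$, with the following properties.
\begin{itemize}
\item[a)] The operators $e^{\alpha F}R_{p,W}(\theta)e^{-\alpha F}$ extend to an analytic, uniformly bounded family for $|\theta|,|\alpha|<2\theta_0$. They are norm continuous in $\varrho$. For $0<\alpha<\theta_0$, the family $AR_{p,W}(\theta):L^2_\alpha\to L^2_{\alpha/2}$ is bounded and analytic.
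\item[b)] For fixed $\varrho$, $\|R_{p,W}(\theta)-R(\theta)\|\to0$ as $\delta\to0$, uniformly in $p$, $W$ and $|\theta|\le\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Integration by parts in the radial variable gives $\int_{|x|>\rho}|u|^2|x|^{-2}\le4\int_{|x|>\rho}|\nabla u|^2$ on $\R^3$. We extend $u$ to $B_\rho$ by radial reflection and a cutoff at scale $\rho$. By the last inequality, this increases $\int|\nabla u|^2$ at most by a fixed factor. We apply Hardy's inequality to the extension and write $p$ as an average of the functions $1_{(\rho,\infty)}$. This gives
\begin{equation}\label{Eq:Hardy}
\int p(|x|)\frac{|u(x)|^2}{|x-y|^2}\,dx\le C\int p(|x|)\,|\nabla u|^2\,dx,\qquad y\in\R^3,
\end{equation}
with a universal constant. Hence for large $c$ the form $\fh_{p,W}+c$ is uniformly comparable to $\int\bp\,(|\nabla u|^2+|u|^2)$. We choose $c$ such that this holds for $N-1$ electrons as well.

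For real $\theta$ and imaginary $\alpha$, a change of variables gives
\begin{equation}\label{Eq:T}
e^{\alpha F}R_{p,W}(\theta)e^{-\alpha F}=(\bp J_\theta)^{1/2}\,T(\theta,\alpha)^{-1}(\bp J_\theta)^{1/2}.
\end{equation}
Here $T(\theta,\alpha)$ maps $H^1(\bp\,dx)$ to its dual and belongs to the form $\fh_{p,W}+c$, pulled back by $\Phi_\theta$ and conjugated with $e^{\alpha F}$. The functions $\bp$, $W$ and $v|_{B_{r_0}}$ are not affected. All other coefficients are analytic in $(\theta,\alpha)$. Since $\xi$ is Lipschitz,
$$\big((\Phi_\theta x-\Phi_\theta y)^2\big)^{-1/2}=|x-y|^{-1}(1+O(\theta)).$$
Thus $T(\theta,\alpha)-T(0,0)=O(|\theta|+|\alpha|)$ uniformly, and $T(\theta,\alpha)$ is coercive if $\theta_0$ is small.

A small change of $\varrho$ changes $v$ by a small bounded function supported in $\overline{B_{r_0}}$. This gives the continuity. Finally, $A$ is a derivative along the flow, with coefficients of size $O(F)$, plus a bounded function. Along the flow $\bp$ is constant and $J_\theta^{1/2}$ has a bounded derivative. The last claim therefore follows from \eqref{Eq:T}.

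b) Let $h,h'$ be unit vectors, $\bp^{1/2}u=R_{p,W}h$ and $w=Rh'\in H^2$. Let $\chi(x)=\prod_j\chi_1(|x_j|/\delta)$, where $\chi_1$ is smooth, vanishes on $[0,2]$ and equals one on $[3,\infty)$. Testing the two equations with $\chi u$ and $\chi w$, we find
$$\langle h',\chi u\rangle-\langle\chi w,h\rangle=\int\nabla\chi\cdot(u\nabla\bar w-\bar w\nabla u).$$
Consider the set where $\min_j|x_j|<3\delta$. By \eqref{Eq:Hardy}, the $L^2$ norms of $\bp^{1/2}u$ and $\nabla w$ on this set are $O(\delta)$. That of $w$ is $O(\delta^{3/2})$, by the Sobolev embedding in three variables. Hence $\|R_{p,W}-R\|=O(\delta^{1/2})$. The same bound holds for all real $\theta$, and Vitali's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{Lm:Regular}
Let $E>-c$. If $E\notin\ess(H_V)$ or $E\notin\cT$, then $(\varrho,E)$ is regular.
\end{lemma}

\begin{proof}
Let $P_I$ be the spectral projection of $H_V$ for a small interval $I$ around $E$. It suffices to show
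\begin{equation}\label{Eq:LocM}
P_IR'(0)P_I\ge2\kappa P_I-B
\end{equation}
with a compact $B$. Indeed, \eqref{Eq:M} then follows from the Schwarz inequality and $1-P_I\le C(R-\mu)^2$.

If $E\notin\ess(H_V)$, then $P_I$ has finite rank and there is nothing to prove. Otherwise let $A_0$ be the generator of dilations. We have
$$R'(0)=R\,i[H,A_0]R+i[A-A_0,R-\mu].$$
The operator $A-A_0$ is of first order with bounded coefficients, so that $(A-A_0)P_I$ is bounded uniformly as $I$ shrinks. The second term thus contributes $O(|I|)$ to \eqref{Eq:LocM}. The first term is controlled by Theorem \ref{ThmA:Mourre}.
\end{proof}

The next lemma is a form of the Aguilar--Combes argument \cite{AC}. The use of a Mourre estimate to move the essential spectrum is as in \cite{EMR}. Part c) is related to the resolvent estimates of \cite{JMP}.

\begin{lemma}\label{Lm:Deform}
Let $(\varrho,E)$ be regular and $m:=\dim\ker(H_V-E)$. There are $\epsilon_0>0$ and a closed disc $D$ centered at $\mu$, with $0\notin D$, such that the following holds for small $\beta>0$. Let $S$ be a bounded self-adjoint operator such that $S(\theta)$ is analytic and $\|S(\theta)-R(\theta)\|\le\beta$ for $|\theta|<\theta_0$.
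\begin{itemize}
\item[a)] The resolvent of $S(i\epsilon_0)$ is uniformly bounded on $\partial D$. Its Riesz projection $P_S$ for $D$ has rank $m<\infty$, and $\|P_S-P_R\|\le C\beta$.
\item[b)] For real $\lambda\in D$, the space $\ker(S-\lambda)$ is contained in $\mathcal D:=\dom e^{\epsilon_0|A|}$. It is mapped by $\cU(i\epsilon_0)$ bijectively onto the generalized eigenspace of $S(i\epsilon_0)$ at $\lambda$, which consists of eigenvectors.
\item[c)] If $E\in\ess(H_V)$ and $\lambda\in D$ is real, then for some $n$ there is a continuous linear functional $\ell\ne0$ on $\dom A^n$ which vanishes on $\ker(S-\lambda)$ and satisfies $\ell(Su)=\lambda\ell(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\beta$, the operator $S$ satisfies \eqref{Eq:M} with $\kappa/2$ in place of $\kappa$. Let $\|u\|=1$. Since $S(i\epsilon)=S+i\epsilon S'(0)+O(\epsilon^2)$,
$$\Im\langle u,(S(i\epsilon)-z)u\rangle\ge\epsilon\big(\kappa/2-C\|(S-\mu)u\|^2-\langle u,Bu\rangle-C\epsilon\big)-\Im z.$$
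If $\|(S(i\epsilon)-z)u\|\le\epsilon$, then $\|(S-\mu)u\|\le C\epsilon+|z-\mu|$. Hence there is a small $\rho>0$ such that for all small $\epsilon>0$
\begin{equation}\label{Eq:Apriori}
\|(S(i\epsilon)-z)u\|+\epsilon\langle u,Bu\rangle\ge\kappa\epsilon/4\qquad\text{if }|z-\mu|<\rho,\ \Im z<\kappa\epsilon/8.
\end{equation}
Thus $S(i\epsilon)-z$ is semi-Fredholm in this region. It is invertible near $z=\mu-i\rho/2$, so that its inverse is meromorphic with principal parts of finite rank. We fix an $\epsilon_0<\pi/4$ such that all this holds for $0<\epsilon\le\epsilon_0$.

For $\chi,u\in\mathcal D$ and $z$ near $\mu-i\rho/2$, analyticity in $\theta$ gives
\begin{equation}\label{Eq:AC}
\langle\chi,(S-z)^{-1}u\rangle=\langle\cU(-i\epsilon)\chi,(S(i\epsilon)-z)^{-1}\cU(i\epsilon)u\rangle.
\end{equation}
The right side continues the left side meromorphically from below. The left side is $O(|\Im z|^{-1})$, so real poles are simple. Let $P$ be the eigenprojection of $S$ and $\widetilde P$ the Riesz projection of $S(i\epsilon_0)$ at a real point $\lambda$. Comparing residues, we get $Pu\in\dom\cU(i\epsilon_0)$ and
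\begin{equation}\label{Eq:Res}
\cU(i\epsilon_0)Pu=\widetilde P\,\cU(i\epsilon_0)u,\qquad u\in\mathcal D.
\end{equation}
The same holds for $-\epsilon_0$, with continuation from above. As $\widetilde P$ has finite rank, b) follows by density. We choose $D$ so small that it lies in the region \eqref{Eq:Apriori} for $\epsilon_0$ and contains no spectrum of $R(i\epsilon_0)$ other than $\mu$. Then a) follows from a Neumann series.

We turn to c). Let $d_{\chi,u}(z)$ be the difference of the continuations of $\langle\chi,(S-z)^{-1}u\rangle$ from above and from below. It is holomorphic near $D\cap\R$, it vanishes for $u\in\ker(S-\lambda)$, and $d_{\chi,Su}(z)=z\,d_{\chi,u}(z)$.

If all these functions were zero, Stone's formula would show that the spectral projection of $S$ for the interior of $D\cap\R$ has rank at most $m$. For small $\beta$ this contradicts $\mu\in\ess(R)$. Hence we can choose $\chi$ and a smallest $k\ge 0$ such that
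$$\ell(u):=d_{\chi,u}^{(k)}(\lambda)$$
does not vanish identically on $\mathcal D$. By minimality $\ell(Su)=\lambda\ell(u)$.

To estimate $\ell$ we replace $S$ by $\widetilde S:=S+P$, which does not change $d_{\chi,u}$. By b), $\widetilde S(\theta)$ is analytic near zero. If $D$ is small, $\widetilde S$ satisfies \eqref{Eq:M} at the point $\lambda$, with $\kappa/4$ and another compact operator $\widetilde B$. Since $\lambda$ is not an eigenvalue of $\widetilde S$, the spectral theorem and compactness give $\widetilde B\le\kappa/8+C(\widetilde S-\lambda)^2$.

We thus obtain \eqref{Eq:Apriori} for $\widetilde S$ without the compact term. It shows that
$$\|(\widetilde S(\pm i\epsilon)-z)^{-1}\|\le C/\epsilon\qquad\text{for }|z-\lambda|\le\epsilon/C$$
and all small $\epsilon$. By \eqref{Eq:AC} and Cauchy's estimate, $|\ell(u)|\le C\epsilon^{-k-1}\|e^{\epsilon|A|}u\|$. We apply this to $1_{[j,j+1)}(|A|)u$ with $\epsilon$ proportional to $(j+1)^{-1}$ and sum over $j$. It follows that $\ell$ extends continuously to $\dom A^{k+2}$.
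\end{proof}

\begin{lemma}\label{Lm:Decay}
In the situation of Lemma \ref{Lm:Deform} let $S=R_{p,W}$, and let $\lambda\in D$ be real. If $\beta$ and $a>0$ are small, independently of $\delta,p,W$, then the following holds.
\begin{itemize}
\item[a)] If $\dim\ker(S-\lambda)=m$, the corresponding eigenfunctions of $H_{p,W}$ satisfy
$$\int\bp\,e^{2aF}(|u|^2+|\nabla u|^2)\le C\int\bp\,|u|^2$$
with a uniform constant $C$.
\item[b)] If $E\in\ess(H_V)$ and $p=p_0$, there is a non-zero equivariant weak solution $\Psi\in H^1_{-a}(\Omega^N)$ of the Neumann problem at energy $\lambda^{-1}-c$ which is orthogonal to $\ker(S-\lambda)\cap L^2_a$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We use the method of Combes and Thomas \cite{CT}. By Lemma \ref{Lm:Weights} a) and a Neumann series on $\partial D$, the operator $e^{2aF}P_Se^{-2aF}$ is uniformly bounded for small $a$. Fix an $m$-dimensional space of compactly supported functions on which $P_R$ is injective. For small $\beta$, $P_S$ maps this space onto $\ran P_S$ with a uniformly bounded inverse. Hence $\|e^{2aF}P_S\|\le C$.

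Let $P$ be the projection onto $\ker(S-\lambda)$, and let $\varphi(t):=e^{2at-st^2}$ with $s>0$. The function $\tr\varphi(e^\theta F)P(\theta)$ is constant for real $\theta$. It is analytic for $|\Im\theta|<\epsilon_0$ and continuous up to the boundary. By \eqref{Eq:Res}, $P(i\epsilon_0)=P_S$. Therefore
$$\tr\varphi(F)P\le m\|e^{2aF}P_S\|.$$
Letting $s\to0$ gives the bound on $u$. The bound on $\nabla u$ follows from \eqref{Eq:T}.

b) The derivatives $S^{(j)}$ of $S(\theta)$ at zero satisfy $i[A,S^{(j)}]=S^{(j+1)}$. We claim that a product of at least $n$ of them maps $L^2_\alpha$ boundedly into $\dom A^n$, for every small $\alpha>0$. To see this, commute one factor $A$ to the right until it stands in front of the last factor. By Lemma \ref{Lm:Weights} a), $AS^{(j)}$ maps $L^2_\alpha$ into $L^2_{\alpha/2}$. The claim follows by induction on $n$.

With $\ell$ from Lemma \ref{Lm:Deform} c), we can thus write $\lambda^{-n}\ell(S^nu)=\langle\Psi,u\rangle$ for some $\Psi\in L^2_{-a}$. This functional agrees with $\ell$ on $L^2_a\cap\dom A^n$. That space contains the compactly supported smooth vectors of $A$, which form a core for $A^n$. Hence $\Psi\ne0$, and $\Psi$ has the stated orthogonality. Finally $S\Psi=\lambda\Psi$. By \eqref{Eq:T}, $\Psi$ is a weak solution in $H^1_{-a}(\Omega^N)$.
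\end{proof}

We now describe the system with one electron in the cavity $B_\delta$. Let $Y:=B_\delta\times\Omega^{N-1}$. For an energy $E_0$ and a bounded radial potential $W$ on $B_\delta$ set
$$\fb_W(w,u):=\int_Y\nabla w\cdot\nabla u+(U+W(x_1)-E_0)\,w\cdot u.$$
From here on all functions are real. Let $\cW$ be the set of those $W$ for which the Dirichlet operator $-\Delta+v+W-E_0-c$ on $B_\delta$ is strictly positive. This set is open and convex in the space of bounded radial functions. For small $\delta$ it contains the unit ball.

If $W\in\cW$, then $\fb_W(e^{\pm2aF}u,u)$ is coercive on the functions in $H^1_{\pm a}(Y)$ which vanish for $|x_1|=\delta$. This follows from the choice of $c$ and the positivity of the repulsion. Hence every $\psi\in H^1_{\pm a}(\Omega^N)$ determines a unique $\psi^W\in H^1_{\pm a}(Y)$ which has the same trace on $|x_1|=\delta$ and satisfies $\fb_W(\varphi,\psi^W)=0$ for all $\varphi\in H^1_{\mp a}(Y)$ with vanishing trace.

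\begin{lemma}\label{Lm:Cavity}
Assume \eqref{Eq:Pers} and let $\delta$ be small. Then $H^\delta$ has an eigenvalue $E_0$ of multiplicity $m$, with $(E_0+c)^{-1}\in D$ and eigenfunctions in $H^1_a$. Let $\psi$ be such an eigenfunction, and let $\Psi\in H^1_{-a}(\Omega^N)$ be an equivariant weak solution at the same energy with $\langle\Psi,\psi\rangle=0$. Then
\begin{equation}\label{Eq:FGR}
\int_X\Psi^W(r\omega,y)\cdot\psi^W(r\omega,y)\,d\omega\,dy=0\qquad\text{for all }W\in\cW,\ 0<r<\delta.
\end{equation}
\end{lemma}

\begin{proof}
At first let $W\in C_c^\infty(B_\delta)$ with $|W|\le1$. For $0<\eta<1$ let $p_\eta:=\eta+(1-\eta)p_0$. Then $\bp=\eta^{\nu}$, where $\nu(x)$ is the number of electrons in $B_\delta$.

We approximate $p_\eta$ almost everywhere by smooth weights $p\ge\eta$. We use \eqref{Eq:Pers}, Lemma \ref{Lm:Decay} a) and the compact embedding $H^1_a\subset L^2$. In the limit we obtain $m$ orthonormal eigenfunctions of $H_{p_\eta,W}$ with a common eigenvalue $E_\eta$, where $(E_\eta+c)^{-1}\in D$. They obey the bound of Lemma \ref{Lm:Decay} a).

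Let $u$ be one of them. Let $\cE$ be the extension operator from $\Omega^N$ to $\R^{3N}$ given by radial reflection and a cutoff in each variable. It is bounded on $H^1_{\pm a}$. The function $w:=u-\cE(u|_{\Omega^N})$ vanishes on $\Omega^N$. Denote the norm of $L^2(\eta^\nu e^{2aF}dx)$ by $\|\cdot\|_\eta$. For small $\delta$, \eqref{Eq:Hardy} gives $\|w\|_\eta\le C\delta\|\nabla w\|_\eta$. Testing the eigenvalue equation with $e^{2aF}w$, we therefore find
$$\tfrac14\|\nabla w\|_\eta^2\le\big|(\fh_{p_\eta,W}-E_\eta)\big(e^{2aF}w,\cE(u|_{\Omega^N})\big)\big|\le C\eta^{1/2}\|\nabla w\|_\eta.$$
The factor $\eta^{1/2}$ appears because the integrand is supported in $\{\nu\ge1\}$. It follows that
\begin{equation}\label{Eq:Sectors}
\int_{\{\nu=k\}}e^{2aF}(|u|^2+|\nabla u|^2)\le C\eta^{1-k},\qquad k\ge1.
\end{equation}

Along a sequence $\eta\to0$, the restrictions of our eigenfunctions to $\Omega^N$ thus converge to $m$ orthonormal eigenfunctions of $H^\delta$ in $H^1_a$, and $E_\eta\to E_0$. By Lemma \ref{Lm:Deform} these exhaust the eigenfunctions associated with $D$. In particular, $E_0$ does not depend on $W$.

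Taking linear combinations, we find eigenfunctions $u_\eta$ which converge weakly to $\psi$ in $H^1_a(\Omega^N)$. By \eqref{Eq:Sectors} we may assume that they converge weakly in $H^1_a(Y)$ as well. Extend a test function on $Y$ with vanishing trace by zero in $x_1$ and by reflection in the other variables. Insert it into the eigenvalue equation, which holds componentwise, and divide by $\eta$. By \eqref{Eq:Sectors}, the region $\{\nu\ge2\}$ contributes $O(\eta^{1/2})$. Hence the limit on $Y$ is $\psi^W$.

Next we test with $\cE\Psi$. The equation for $\Psi$ and permutation symmetry give
$$(E_\eta-E_0)\int_{\Omega^N}\Psi\cdot u_\eta=N\eta\,\fb_W(\cE\Psi,\psi^W)+o(\eta).$$
The same identity with $\psi$ in place of $\Psi$ shows that $E_\eta-E_0=O(\eta)$. Since $\langle\Psi,\psi\rangle=0$, we conclude that
$$\fb_W(\Psi^W,\psi^W)=\fb_W(\cE\Psi,\psi^W)=0.$$

By bounded pointwise approximation, this holds on the unit ball of radial potentials. The left side is real analytic on $\cW$ and hence vanishes on all of $\cW$. Its derivative in the direction $W_1$ is $\int_YW_1(x_1)\,\Psi^W\cdot\psi^W$. This proves \eqref{Eq:FGR}.
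\end{proof}

Let $\cK_\pm:=L^2_{\pm a}(X;V)$. Let $\Lambda:=-\Delta_{S^2}$, and let $H'$ be the Hamiltonian of $N-1$ electrons on $\Omega^{N-1}$ with Neumann conditions. For $0<r<\delta$ we define
\begin{equation}\label{Eq:K}
K(r):=r^{-2}\Lambda+H'+c+\sum_j\frac1{|r\omega-y_j|}=r^{-2}\Lambda+H''+\sum_{l\ge1}r^lQ_l.
\end{equation}
Here $Q_l(\omega,y)$ are the coefficients of the multipole expansion, which satisfy $|Q_l|\le N\delta^{-l-1}$, and $H'':=H'+c+Q_0$.

On $\cK_\pm$ the operators $K(r)$ are accretive and m-sectorial, and they form an analytic family. Decomposition into spherical harmonics shows that their common domain is $\mathcal D_\pm:=\dom\Lambda\cap\dom H'$. We let $\cZ$ be the set of pairs $(f,g)\in\cK_+\times\cK_-$ such that $\langle\Pi g,\Pi f\rangle=0$ for all products
$$\Pi=(1+t_nK(r_n))^{-1}\cdots(1+t_1K(r_1))^{-1},\qquad t_j\ge0,\ 0<r_j<\delta.$$
The next lemma shows that suitable potentials in the cavity produce these products.

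\begin{lemma}\label{Lm:Traps}
If \eqref{Eq:FGR} holds, then the traces $f,g$ of $\psi,\Psi$ on $|x_1|=\delta$ satisfy $(f,g)\in\cZ$.
\end{lemma}

\begin{proof}
By analyticity and continuity we may assume that $t_j>0$ and $\delta>r_1>\dots>r_n$. Fix $0<r_*<r_n$.

\emph{A maximum principle:} Let $q>0$ be smooth on $(0,\delta]$, with $q(r)=r/3$ near zero. Set
$$M(r):=\exp\Big(-\int_r^\delta\frac{ds}{q(s)}\Big),\qquad \phi(x):=\frac{M'(|x|)^{1/2}}{|x|},\qquad W:=\frac{\Delta\phi}{\phi}-v+E_0+c.$$
The function $\phi$ is smooth and positive on $\overline{B_\delta}$, so that $W\in\cW$. We view $u:=\phi(\delta)\psi^W/\phi$ as a function of $r=|x_1|$ with values in $\cK_+$. It solves
$$(-\cL+K(r))u=0,\qquad u(\delta)=f,\qquad\text{where }\cL:=(M')^{-1}\partial_rM'\partial_r.$$
The Dirichlet Green operator of $-\cL$ is
$$(\mathsf G\chi)(r)=\int_r^\delta q(s)\,\mathbb E_s\chi\,ds,\qquad\mathbb E_s\chi:=\frac1{M(s)}\int_0^s\chi\,dM.$$
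Suppose that $d\in H^1_a(Y)$ solves $(-\cL+K(r))d=e$ with $\|e(r)\|\le Cr^{-2}$. Test with a non-negative radial multiple of $d/(\|d\|^2+s)^{1/2}$ and let $s\to0$. Since $K(r)$ is accretive, we obtain Kato's inequality $-\cL\|d\|\le\|e\|$. The weak maximum principle gives
\begin{equation}\label{Eq:Max}
\|d(r)\|\le\|d(\delta)\|+(\mathsf G\|e\|)(r).
\end{equation}

\emph{Choice of the potential:} For small $\epsilon>0$ let
$$q(r):=q_0(r)+\sum_jt_j\zeta(r-r_j).$$
Here $\zeta\ge0$ is smooth, has integral one and is supported in $[0,\epsilon^2]$. The function $q_0$ is smooth, satisfies $0<q_0\le\min\{\epsilon,r/3\}$, equals $r/3$ near zero, and equals $\epsilon$ for $r\ge4\epsilon$.

We claim that $u(r_*)\to\Pi f$ in $\cK_+$ as $\epsilon\to0$. The same argument applies to $\Psi^W$ in $\cK_-$, so that the lemma will follow from \eqref{Eq:FGR}. By \eqref{Eq:Max} the map $f\mapsto u(r_*)$ is a contraction. We may therefore assume that $f\in\mathcal D_+$.

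On $(0,r_*]$ we have $q\le r/3$, so that $M(r)/r^3$ is non-decreasing there. An integration by parts yields
\begin{equation}\label{Eq:Origin}
\int_0^br^{-2}\,dM\le3r_*^{-2}M(b),\qquad b\ge r_*.
\end{equation}
Let $T_j:=[r_j-\sqrt\epsilon,r_j]$. For $r_j\le s\le r_j+\epsilon^2$ we have
$$M(r_j-\sqrt\epsilon)\le e^{-1/\sqrt\epsilon}M(s),\qquad M(s)-M(r_j)\le\epsilon M(s).$$
Together with \eqref{Eq:Origin} this gives
\begin{equation}\label{Eq:Conc}
\mathbb E_s\big(r^{-2}(1-1_{T_j})\big)\to0\qquad\text{uniformly for }r_j\le s\le r_j+\epsilon^2.
\end{equation}

\emph{An approximate solution:} Set $f_0:=f$ and $f_j:=(1+t_jK(r_j))^{-1}f_{j-1}$. Then $K(r_j)f_j=(f_{j-1}-f_j)/t_j\in\mathcal D_+$. Divide $(0,\delta)$ into intervals $I_j$ which contain $r_j$ in their interior. Set $h_j:=\mathsf G1_{I_j}$ and
$$\tilde u(r):=f-\sum_jh_j(r)K(r_j)f_j.$$
The $h_j$ are uniformly bounded. By \eqref{Eq:Conc}, on $T_i$ the function $h_j$ tends uniformly to $t_j$ if $j\le i$, and to zero if $j>i$. Hence $\tilde u\to f_i$ on $T_i$ in the graph norm. Likewise $\tilde u(r_*)\to f_n=\Pi f$.

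The error
$$e(r):=(-\cL+K(r))\tilde u=K(r)\tilde u(r)-\sum_j1_{I_j}(r)K(r_j)f_j$$
tends to zero uniformly on each $T_i$. Moreover $\|e(r)\|\le Cr^{-2}$ everywhere, where we use \eqref{Eq:Hardy} for $r$ near $\delta$. In $(\mathsf G\|e\|)(r_*)$, the part coming from $q_0$ is $O(\epsilon)$ by \eqref{Eq:Origin}. The remaining part tends to zero by \eqref{Eq:Conc}. Applying \eqref{Eq:Max} to $\tilde u-u$ proves the claim.
\end{proof}

\begin{lemma}\label{Lm:Semigroup}
Let $\mathfrak S$ be the set of finite products of the operators $e^{-t\Lambda}$, $e^{-tH''}$ and $e^{\pm tQ_l}$, where $t\ge0$ and $l\ge1$. If $(f,g)\in\cZ$ and $T\in\mathfrak S$, then $(Tf,Tg)\in\cZ$.
\end{lemma}

\begin{proof}
Call $T$ admissible if $(f,g)\mapsto(Tf,Tg)$ preserves $\cZ$. Products of admissible operators are admissible, and so are strong limits on $\cK_\pm$. By definition $(1+tK(r))^{-1}$ is admissible. Hence so is $e^{-tK(r)}$, and by Trotter's formula so is $\exp(-\sum_jt_jK(r_j))$ for $t_j>0$.

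The last operator is real analytic in $(t_j)$ on the convex set where $\sum t_j>0$ and $\sum t_jr_j^{-2}>0$. It is therefore admissible on all of this set.

We identify $\alpha_1\Lambda+\alpha_2H''+Q$ with $(\alpha_1,\alpha_2,Q)\in\R^2\times L^\infty(X)$. An element of the closed span of the $K(r)$ with $\alpha_1,\alpha_2\ge0$ is a limit of elements of the span with $\alpha_1,\alpha_2>0$. By the Trotter--Kato theorem its semigroup is admissible. The closed span contains all Laurent coefficients of \eqref{Eq:K}, which proves the lemma.
\end{proof}

The relation $\langle Tg,Tf\rangle=0$ is quadratic in $T$. In the last lemma we make it linear by passing to two copies of $X$.

\begin{lemma}\label{Lm:Double}
Let $(f,g)\in\cZ$, and let $f$ and $g$ be equivariant under $G':=O(3)\times S_{N-1}$. Then \eqref{Eq:Key} holds.
\end{lemma}

\begin{proof}
Set $K_0:=\Lambda+H''$. It suffices to prove the claim for $(e^{-tK_0}f,e^{-tK_0}g)$ and to let $t\to0$. By Theorem \ref{ThmA:KN} we may thus assume that $f$ and $g$ are real analytic on $X_0$. Let
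$$b_0(x,x'):=g(x)\cdot f(x')+g(x')\cdot f(x).$$
Let $k\ge0$ be the integral kernel of $e^{-2K_0}$ on scalar functions. It is continuous on $X_0\times X_0$.

\emph{An invariant space:} Consider functions $b$ on $X\times X$ which obey a bound
$$|b|\le\varphi_-\otimes\varphi_++\varphi_+\otimes\varphi_-,\qquad 0\le\varphi_\pm\in L^2_{\pm a}(X).$$
Let $\cB$ be the space of those $b$ for which
$$\int_{X\times X}k\,(T\otimes T)b=0\qquad\text{for all }T\in\mathfrak S.$$
All $T\in\mathfrak S$ preserve positivity. Hence these integrals exist, and $\cB$ is closed under pointwise limits with a common bound of the above form.

By Lemma \ref{Lm:Semigroup}, $b_0\in\cB$. Clearly $\cB$ is invariant under each $T\otimes T$. Differentiating, we see that it is invariant under multiplication by $Q_l(x)+Q_l(x')$ for $l\ge1$. By the monotone class theorem it is invariant under all bounded Borel functions of these sums.

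Write $x=(\omega,y)$ and $x'=(\omega',y')$. The sums determine the function
$$r\mapsto\sum_j|r\omega-y_j|^{-1}+\sum_j|r\omega'-y'_j|^{-1}$$
up to a constant. For distinct pairs $(\rho,s)$ with $|s|\le\rho$, the functions $(r^2-2rs+\rho^2)^{-1/2}$ have disjoint complex singularities. The sums therefore determine the unordered list of the $2N-2$ pairs $(|y_j|,\omega\cdot y_j)$ and $(|y'_j|,\omega'\cdot y'_j)$. An injective Borel map between Polish spaces has a Borel inverse. Hence every bounded Borel function of this list is a multiplier of $\cB$.

\emph{Localization:} Choose disjoint bounded open intervals $I_1,\dots,I_{2N-2}\subset(r_0,\infty)$. Let $\mathbf O\subset X_0\times X_0$ be the set where each interval contains exactly one of the radii $|y_j|,|y'_j|$. On $\mathbf O$ let $\mathsf y_i$ be the particle with radius in $I_i$. Let $s_i$ be its scalar product with $\omega$ or $\omega'$, according to the copy of $X$ it belongs to.

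Let $\mathcal A$ be the algebra of differential operators on $\mathbf O$ which preserve $\cB\cap C_c^\infty(\mathbf O)$. It contains $|\mathsf y_i|^2$ and $s_i$. It also contains
$$\boldsymbol\Lambda:=\Lambda\otimes1+1\otimes\Lambda,\qquad\mathbf H:=H''\otimes1+1\otimes H''.$$
To see this, expand $b\in C_c^\infty(\mathbf O)$ in a rapidly convergent series of tensor products of test functions, and differentiate the two semigroups at $t=0$. As above, a smooth function which agrees almost everywhere with a Borel function of multipliers in $\mathcal A$ belongs to $\mathcal A$.

For $i\ne j$, the double commutator $-\frac12[[\boldsymbol\Lambda,s_i],s_j]$ equals $\mathsf y_i\cdot\mathsf y_j-s_is_j$ if the two particles belong to the same copy of $X$. Otherwise it is zero. Hence the indicator function of the first case lies in $\mathcal A$.

We may thus restrict to those components of $\mathbf O$ on which the particles $1,\dots,N-1$ belong to the same copy. These components are permuted simply transitively by $(S_{N-1}\times S_{N-1})\rtimes\mathbb Z_2$, and all operators considered so far commute with this group. We describe the operators on the component where $\mathsf y_j=y_j$ and $\mathsf y_{N-1+j}=y'_j$.

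There $\mathcal A$ contains all scalar products of $\omega,y_1,\dots,y_{N-1}$ and their primed versions. Hence it contains all smooth functions which are invariant under $O(3)\times O(3)$. Subtracting the potential from $\mathbf H$, we get $\Delta_y+\Delta_{y'}\in\mathcal A$.

Commutators of $\Delta_y+\Delta_{y'}$ and $\boldsymbol\Lambda$ with the scalar products give
$$\omega\cdot\nabla_j,\qquad y_i\cdot\nabla_j+y_j\cdot\nabla_i,\qquad y_j\cdot\nabla_\omega,$$
where $\nabla_j$ is the gradient in $y_j$ and $\nabla_\omega$ the gradient on $S^2$. A further commutator with $y_i\cdot\nabla_i$ separates $y_i\cdot\nabla_j$ from $y_j\cdot\nabla_i$. The primed vector fields are obtained in the same way.

If $N=2$, we also need operators of second order. The commutators $[y\cdot\nabla_y,\Delta_y+\Delta_{y'}]$ and $[\boldsymbol\Lambda,\omega\cdot\nabla_y]$ have principal parts proportional to $\Delta_y$ and $\nabla_\omega\cdot\nabla_y$. The commutator of the latter with $y\cdot\nabla_\omega$ has principal part $\Delta_{S^2}$, up to multiples of $(\omega\cdot\nabla_y)(y\cdot\nabla_\omega)$ and $(\omega\cdot y)\nabla_\omega\cdot\nabla_y$. Thus $\mathcal A$ contains operators with the principal parts $\Delta_y$, $\nabla_\omega\cdot\nabla_y$ and $\Delta_{S^2}$, and their primed versions.

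\emph{Vanishing of Taylor coefficients:} Let $\mathbf G:=(G'\times G')\rtimes\mathbb Z_2$ act on $X_0\times X_0$. For $z$ in our component define the real analytic function
$$\Theta_z(z'):=\int_{\mathbf G}b_0(\gamma z')\,k(\gamma z)\,d\gamma.$$
It is invariant under the stabilizer of $z$.

Let $\mathcal P$ be a polynomial in the operators just listed. It commutes with $O(3)\times O(3)$. Multiply $b_0$ by a cutoff in the radii which equals one near the orbit of $z$. Then apply $\mathcal P$, and multiply by an arbitrary smooth invariant function. The result lies in $\cB$, so that its integral against $k$ vanishes. Concentrating the last factor at the orbit of $z$, we obtain
\begin{equation}\label{Eq:Jets}
(\mathcal P\Theta_z)(z)=0.
\end{equation}

Let $N\ge3$, and let $z$ be such that $\omega,y_1,y_2$ are linearly independent, and likewise $\omega',y'_1,y'_2$. Then our vector fields span the tangent space at $z$. By \eqref{Eq:Jets}, $\Theta_z$ vanishes to infinite order at $z$.

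Let $N=2$, and let $z$ be such that the pairs $\omega,y$ and $\omega',y'$ each span a plane. Our vector fields give the derivatives within these planes. For each copy of $X$ there are two normal derivatives, one in $\omega$ and one in $y$. The operators of second order give all their quadratic monomials. The reflections in the two planes fix $z$. Hence the lowest non-zero Taylor term of $\Theta_z$, if there is one, is even in the normal variables of each copy. Such a term is excluded by \eqref{Eq:Jets}.

In both cases $\Theta_z=0$ on the connected set $X_0\times X_0$. Since the intervals were arbitrary, this holds for a dense set of $z$, and by continuity for all $z\in X_0\times X_0$.

\emph{Removal of the kernel:} Both $b_0$ and $k$ are symmetric and invariant under the diagonal action of $G'$. Fix $x_1,x_1'\in X_0$ and set $\tau(\gamma):=b_0(\gamma x_1,x_1')$. We have shown that
$$\int_{G'}\tau(\gamma)\,k(\gamma x,x')\,d\gamma=0\qquad\text{for all }x,x'\in X_0.$$
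The compression of $e^{-2K_0}$ to $L^2(X_0)$ is self-adjoint and injective, and so has dense range. It follows that $\int\tau(\gamma)u(\gamma x)\,d\gamma=0$ for all $u\in L^2(X_0)$. By means of invariant cutoffs, this extends to all continuous $u$ and all $x\in X_0$. Taking $u=b_0(\cdot,x_1')$ and $x=x_1$ gives $\int\tau^2=0$. Hence $b_0(x_1,x_1')=0$.
\end{proof}

\appendix
\section{Results Taken from the Literature}

The first result is the Mourre estimate for $N$-body systems. Let $A_0$ be the generator of dilations, so that $i[H,A_0]=-2\Delta-x\cdot\nabla U$.

\begin{theoremA}[\cite{PSS,FH}]\label{ThmA:Mourre}
Suppose that each potential $w$ of an $N$-body Hamiltonian $H$, as well as $x\cdot\nabla w$, is compact relative to the Laplacian on $\R^3$. Then the set of thresholds is closed and countable. If $E$ is not a threshold, there are an open interval $I\ni E$, a number $\kappa_0>0$ and a compact operator $B$ such that
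$$1_I(H)\,i[H,A_0]\,1_I(H)\ge\kappa_01_I(H)-B.$$
\end{theoremA}

The hypothesis holds for $|x|^{-1}$. It also holds for $v$, which is $C^1$ and equals $-Z/|x|$ outside $B_{r_0}$. By the virial theorem a cluster of electrons without the nucleus has no bound states, so that the thresholds are those defined in Section \ref{sec:1}. The estimate passes to $\cH_V$ by compression, because $H$ and $A_0$ commute with $G$.

\begin{theoremA}[{\cite[Theorem XIII.63]{RS}}]\label{ThmA:UCP}
Let $u\in H^2_{\rm loc}$ solve $\Delta u=wu$ on a connected open subset of $\R^n$, where $w$ is locally bounded. If $u$ vanishes on a non-empty open set, then $u=0$.
\end{theoremA}

We use this on the complement of the collision planes. These have codimension three and do not disconnect $\Omega^N$.

\begin{theoremA}[\cite{KN}]\label{ThmA:KN}
Let $K_0$ be an elliptic operator of second order with real analytic coefficients. Suppose that on every compact set $\|K_0^nu\|_{L^2}\le C^{n+1}(2n)!$ for some $C$ and all $n$. Then $u$ is real analytic.
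\end{theoremA}

In Lemma \ref{Lm:Double} the coefficients are analytic on $X_0$, since all $y_j$ lie outside the nucleus. The bound holds for $u=e^{-tK_0}f$ with $t>0$, because the semigroup is holomorphic on $\cK_\pm$.

\begin{thebibliography}{99}

\bibitem{AHS} S.~Agmon, I.~Herbst, and E.~Skibsted. Perturbation of embedded eigenvalues in the generalized $N$-body problem. \emph{Comm. Math. Phys.}, 122:411--438, 1989.

\bibitem{AC} J.~Aguilar and J.~M. Combes. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. \emph{Comm. Math. Phys.}, 22:269--279, 1971.

\bibitem{Al} J.~H. Albert. Genericity of simple eigenvalues for elliptic PDE's. \emph{Proc. Amer. Math. Soc.}, 48:413--418, 1975.

\bibitem{BC} E.~Balslev and J.~M. Combes. Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions. \emph{Comm. Math. Phys.}, 22:280--294, 1971.

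\bibitem{CT} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem{EMR} M.~Engelmann, J.~S. M{\o}ller, and M.~G. Rasmussen. Local spectral deformation. \emph{Ann. Inst. Fourier}, 68:767--804, 2018.

\bibitem{FH} R.~Froese and I.~Herbst. A new proof of the Mourre estimate. \emph{Duke Math. J.}, 49:1075--1085, 1982.

\bibitem{JMP} A.~Jensen, E.~Mourre, and P.~Perry. Multiple commutator estimates and resolvent smoothness in quantum scattering theory. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 41:207--225, 1984.

\bibitem{Ka} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{KN} T.~Kotake and M.~S. Narasimhan. Regularity theorems for fractional powers of a linear elliptic operator. \emph{Bull. Soc. Math. France}, 90:449--471, 1962.

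\bibitem{PSS} P.~Perry, I.~M. Sigal, and B.~Simon. Spectral analysis of $N$-body Schr\"odinger operators. \emph{Ann. of Math.}, 114:519--567, 1981.

\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem{Si73} B.~Simon. Resonances in $n$-body quantum systems with dilatation analytic potentials and the foundations of time-dependent perturbation theory. \emph{Ann. of Math.}, 97:247--274, 1973.

\bibitem{Si79} B.~Simon. The definition of molecular resonance curves by the method of exterior complex scaling. \emph{Phys. Lett. A}, 71:211--214, 1979.

\bibitem{Uh} K.~Uhlenbeck. Generic properties of eigenfunctions. \emph{Amer. J. Math.}, 98:1059--1078, 1976.

\bibitem{Wi} E.~P. Wigner. \emph{Group Theory and its Application to the Quantum Mechanics of Atomic Spectra}. Academic Press, 1959.

\bibitem{Ze} S.~Zelditch. On the generic spectrum of a Riemannian cover. \emph{Ann. Inst. Fourier}, 40:407--442, 1990.

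\end{thebibliography}

\end{document}
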